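\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dt}{\,\frac{dt}{t}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[A Short Proof of Kato with Potential]{A Short Proof of the Kato
Square Root Estimate with Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

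\begin{document}

\begin{abstract}
J.~Bailey proved the equivalence
$\norm{(L+V)^{1/2}u}_2\simeq\norm{\nabla u}_2+\norm{\abs{V}^{1/2}u}_2$ for
$L=-\mathrm{div}(A\nabla)$ with bounded complex coefficients and for complex
potentials $V$, assuming G{\aa}rding inequalities and a Riesz transform bound
$[V]_\alpha<\infty$ of some order $\alpha\in(1,2]$ for $\abs{V}-\Delta$. We
give a short proof that uses no Dirac-type operators, holomorphic functional
calculus or diagonalisation of resolvents, and that does not assume the
potential free case. The potential is handled by one energy estimate and one
spectral decomposition. The proof also lowers the constant from a multiple of
$(1+[V]_\alpha^2)/(\alpha-1)$ to a multiple of
$(\log(2+[V]_\alpha)/(\alpha-1))^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of
scalar or vector-valued $L^2(\R^n)$, where $n\geq1$. Given
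$A\in L^\infty(\R^n;\C^{n\times n})$ and $V\in L^1_{loc}(\R^n;\C)$, put
\[
H^{1,V}:=\{u\in H^1(\R^n):\abs{V}^{\frac12}u\in L^2(\R^n)\},\qquad
\nabla_Vu:=(\nabla u,\abs{V}^{\frac12}u),
\]
and define
\[
\fl[u,v]:=\ip{A\nabla u}{\nabla v}+\int_{\R^n}Vu\overline{v}\,dx,
\qquad u,v\in H^{1,V}.
\]
Our standing assumption is the G{\aa}rding inequality
\begin{equation}\label{eq:Garding}
\Re\fl[u,u]\geq\kappa\norm{\nabla_Vu}^2,\qquad u\in H^{1,V},
\end{equation}
where we may take $0<\kappa\leq1$. The form $\fl$ is then densely defined,
closed and sectorial, and it determines a maximal accretive operator
\[
\cL=L+V=-\mathrm{div}(A\nabla)+V.
\]
Kato's problem is to show that $D(\sqrt{\cL})=H^{1,V}$. For $V=0$ it was solved
by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}.

Let $H=\abs{V}-\Delta$ be the self-adjoint operator given by the form
$\ip{\nabla_Vu}{\nabla_Vv}$. Bailey \cite{Bailey} introduced the class
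$\mathcal{W}_\alpha$ of potentials such that
\[
[V]_\alpha:=\sup_{0\neq u\in D(H)}
\frac{\norm{\abs{V}^{\frac\alpha2}u}+\norm{(-\Delta)^{\frac\alpha2}u}}
{\norm{H^{\frac\alpha2}u}}<\infty,
\]
and solved Kato's problem for this class when $\alpha>1$. We will prove his
theorem in the following sharper form.

\begin{thm}[Kato with Potential]\label{thm:Kato}
Assume \eqref{eq:Garding}, and let $V\in\mathcal{W}_\alpha$ with
$\alpha\in(1,2]$. Set
\[
K:=\frac{\log(2+[V]_\alpha)}{\alpha-1}.
\]
Then $D(\sqrt{L+V})=H^{1,V}$, and every $u\in H^{1,V}$ satisfies
\[
C_V^{-1}\big(\norm{\abs{V}^{\frac12}u}+\norm{\nabla u}\big)
\leq\norm{\sqrt{L+V}\,u}
\leq C_V\big(\norm{\abs{V}^{\frac12}u}+\norm{\nabla u}\big).
\]
Here $C_V=C\sqrt{K}$, with $C$ depending only on $n$, $\norm{A}_\infty$ and
$\kappa$.
\end{thm}

\begin{rmk}
As $\sqrt{K}\leq(\alpha-1)^{-1}(1+[V]_\alpha^2)$, this contains
\cite[Thm.~1.2]{Bailey} together with the bound on $C_V$ stated there. That
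theorem also assumes a G{\aa}rding inequality for $A$ alone, which we will not
need.
\end{rmk}

The proof in \cite{Bailey} extends the first-order framework of Axelsson, Keith
and McIntosh \cite{AKM} to a three-by-three Dirac-type operator. The smoothing
operators of that framework mix the two components of $\nabla_Vu$, and a
diagonalisation theorem is needed to separate them again.

We avoid this difficulty by using no smoothing operator. The quantity to be
estimated is $T_tu=t\cL(I+t^2\cL)^{-1}u$. We compare it directly with a
principal part $\gamma_t\cdot E_t\nabla u$, where $E_t$ is a dyadic average and
$\nabla u$ is the ordinary gradient. For \emph{every} potential satisfying
\eqref{eq:Garding}, the difference $Z_tu$ obeys two elementary bounds at each
fixed scale:
\[
\norm{Z_tu}^2\lesssim t^{-1}\norm{u}\norm{\nabla_Vu},\qquad
\norm{Z_tu}\lesssim t^{\beta-1}\big(\norm{\abs{V}^{\frac\beta2}u}
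+\norm{(-\Delta)^{\frac\beta2}u}\big)
\]
for $1\leq\beta\leq2$. The first gives decay on the spectrum of $\sqrt H$ above
$1/t$. For $V\in\mathcal{W}_\alpha$, the second gives decay below $1/t$. So
$Z_t$ satisfies a square function estimate, and the classical local $T(b)$
argument can then be run with no further reference to $V$.

Section \ref{sec:Prelim} collects what we need about square roots and dyadic
averages. Section \ref{sec:Framework} introduces the operators, proves the
estimates at a fixed scale and states the main square function estimate, which
is proved in Section \ref{sec:Square}. Theorem \ref{thm:Kato} is deduced in
Section \ref{sec:Applications}. Section \ref{sec:Literature} identifies the
parts of the argument that come from earlier work.

\section{Preliminaries}\label{sec:Prelim}

\begin{notation}
The constants implicit in $\lesssim$, and those called $\delta$,
$\varepsilon$, $\sigma$, $C_0$ and $C_1$, depend only on $n$,
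$\norm{A}_\infty$ and $\kappa$. Note that $K\geq\log2$.
\end{notation}

\subsection{Square Roots}

We use the following textbook facts. By the representation theorems for forms
\cite[Sec.~VI.2]{Kato}, $D(\cL)$ is dense in the Hilbert space $H^{1,V}$, the
adjoint $\cL^*$ is the operator with coefficients $A^*$ and $\overline V$, and
$D(\sqrt H)=H^{1,V}$ with $\norm{\sqrt Hu}=\norm{\nabla_Vu}$. By
\cite[Sec.~V.3.11]{Kato}, $\sqrt{\cL}$ is a closed operator with core $D(\cL)$
and adjoint $\sqrt{\cL^*}$, and
\begin{equation}\label{eq:root}
\sqrt{\cL}\,u=\frac2\pi\int_0^\infty\cL R_tu\,dt\quad\text{for }u\in D(\cL),
\qquad\text{where }R_t:=(I+t^2\cL)^{-1}.
\end{equation}

\begin{lem}\label{lem:Root}
For $u\in D(\cL)$,
\[
\norm{\sqrt{\cL}\,u}^2\lesssim\int_0^\infty\norm{t\cL R_tu}^2\dt.
\]
\end{lem}

\begin{proof}
We have $\partial_tR_t=-2t\cL R_t^2$. Integration by parts shows that the
integrals $I_k:=\int_0^\infty\cL R_t^ku\,dt$ satisfy
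$I_k=2k\int_0^\infty t^2\cL^2R_t^{k+1}u\,dt=2k(I_k-I_{k+1})$. Hence
$I_1=2I_2=8\int_0^\infty t^2\cL^2R_t^3u\,dt$, and \eqref{eq:root} gives
\[
\ip{\sqrt{\cL}\,u}{g}=\frac{16}{\pi}\int_0^\infty
\ip{t\cL R_tu}{t^2\cL^*w_t}\dt,\qquad w_t:=(R_t^*)^2g,
\]
for $g\in L^2$. Since $\cL^*$ is accretive,
\[
-t\,\partial_t\norm{R_t^*g}^2=4\Re\ip{t^2\cL^*w_t}{w_t+t^2\cL^*w_t}
\geq4\norm{t^2\cL^*w_t}^2.
\]
Thus $\int_0^\infty\norm{t^2\cL^*w_t}^2\dt\leq\frac14\norm{g}^2$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Dyadic Averages}

Let $\cD$ be the family of dyadic cubes, and let $\cD_t$ consist of those whose
side length satisfies $l(Q)/2<t\leq l(Q)$. Set $E_tF(x):=\fint_QF$ for
$x\in Q\in\cD_t$, and $\widehat Q:=Q\times(0,l(Q)]$.

\begin{lem}[Carleson]\label{lem:Carleson}
If a measure $\mu$ on $\R^n\times(0,\infty)$ satisfies
$\mu(\widehat Q)\leq c\abs{Q}$ for all $Q\in\cD$, then
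$\iint\abs{E_tF(x)}^2\,d\mu(x,t)\leq4c\norm{F}^2$ for all $F\in L^2$.
\end{lem}

\begin{proof}
The set where $\abs{E_tF(x)}>\lambda$ is covered by the boxes $\widehat Q$ over
the maximal dyadic cubes with $\fint_Q\abs{F}>\lambda$. Its measure is therefore
at most $c\abs{\{MF>\lambda\}}$, where $M$ is the dyadic maximal operator.
Integrate against $2\lambda\,d\lambda$ and use $\norm{MF}\leq2\norm{F}$.
\end{proof}

\begin{lem}\label{lem:Average}
For $u\in H^1(\R^n)$ and $t>0$, we have
$\norm{E_t\nabla u}^2\lesssim t^{-1}\norm{u}\norm{\nabla u}$.
\end{lem}

\begin{proof}
For $Q\in\cD_t$ and $r>0$, let $\chi:=\min\{1,\dist(\cdot,Q^c)/r\}$. Then
\[
\int_Q\nabla u=\int_Q\big((1-\chi)\nabla u-u\nabla\chi\big),
\]
and the last integrand vanishes outside a subset of $Q$ of measure
$\lesssim(r/t)\abs{Q}$. Applying Cauchy--Schwarz and summing over $Q$, we get
$\norm{E_t\nabla u}^2\lesssim(r/t)(\norm{\nabla u}^2+r^{-2}\norm{u}^2)$. For
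$u\neq0$, choose $r=\norm{u}/\norm{\nabla u}$.
\end{proof}

\section{The Second-Order Framework}\label{sec:Framework}

\subsection{Energy Estimates}

For $t>0$ and $w,\varphi\in H^{1,V}$, put
\[
\fl_t[w,\varphi]:=\ip{w}{\varphi}+t^2\,\fl[w,\varphi],\qquad
\norm{w}_{V,t}^2:=\norm{w}^2+t^2\norm{\nabla_Vw}^2.
\]
By \eqref{eq:Garding}, $\Re\fl_t[w,w]\geq\kappa\norm{w}_{V,t}^2$. The resolvent
is characterised by $\fl_t[R_tf,\varphi]=\ip{f}{\varphi}$, and the Lax--Milgram
lemma allows us to define two more operators in the same way.

\begin{deff}
For $u\in H^{1,V}$ and $F\in L^2(\R^n;\C^n)$, let $T_tu$ and $\Theta_tF$ be the
elements of $H^{1,V}$ such that
\[
\fl_t[T_tu,\varphi]=t\,\fl[u,\varphi],\qquad
\fl_t[\Theta_tF,\varphi]=t\ip{AF}{\nabla\varphi}
\qquad\text{for all }\varphi\in H^{1,V}.
\]
\end{deff}

Thus $T_tu=t^{-1}(u-R_tu)=t\cL R_tu$. Testing each equation against its
solution gives
\begin{equation}\label{eq:energy}
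\norm{R_tf}_{V,t}\lesssim\norm{f},\qquad
\norm{T_tu}_{V,t}\lesssim\norm{\nabla_Vu},\qquad
\norm{\Theta_tF}_{V,t}\lesssim\norm{F}.
\end{equation}
When $V=0$ we have $T_t=\Theta_t\nabla$. The next lemma bounds the error in
this identity caused by the potential.

\begin{lem}[The Potential Term]\label{lem:Potential}
For $u\in H^{1,V}$, $t>0$ and $\beta\in[1,2]$,
\[
\norm{T_tu-\Theta_t\nabla u}\lesssim t^{\beta-1}\norm{\abs{V}^{\frac\beta2}u}.
\]
\end{lem}

\begin{proof}
The function $p:=T_tu-\Theta_t\nabla u$ satisfies
$\fl_t[p,\varphi]=t\int Vu\overline\varphi$. As
$0\leq1-\frac\beta2\leq\frac12$,
\[
t\abs{V}=t^{\beta-1}\abs{V}^{\frac\beta2}(t^2\abs{V})^{1-\frac\beta2}
\leq t^{\beta-1}\abs{V}^{\frac\beta2}(1+t^2\abs{V})^{\frac12}.
\]
Taking $\varphi=p$, we obtain
$\kappa\norm{p}_{V,t}^2\leq
t^{\beta-1}\norm{\abs{V}^{\frac\beta2}u}\norm{p}_{V,t}$.
\end{proof}

\begin{lem}[Off-Diagonal Bound]\label{lem:OffDiagonal}
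There is $\delta>0$ such that, for every cube $Q$, every $t>0$ and every
$F\in L^2(\R^n;\C^n)$,
\begin{equation}\label{eq:offdiagonal}
\int_Q\abs{\Theta_tF}^2\lesssim
\int_{\R^n}e^{-2\delta\dist(y,Q)/t}\abs{F(y)}^2\,dy.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega:=e^{-\delta\dist(\cdot,Q)/t}$ with $0<\delta\leq1$. This function is
bounded and Lipschitz, so multiplication by it preserves $H^{1,V}$. Put
$w:=\Theta_tF$, $z:=\omega w$ and $\rho:=w\nabla\omega$. Then
\[
\omega\nabla w=\nabla z-\rho,\qquad
\nabla(\omega^2w)=\omega(\nabla z+\rho),\qquad
t\abs{\rho}\leq\delta\abs{z}.
\]
Testing the equation for $w$ against $\omega^2w$ yields
\[
\fl_t[z,z]=t\ip{A(\omega F+t\rho)}{\nabla z+\rho}-t^2\ip{A\nabla z}{\rho}.
\]
Hence $\kappa\norm{z}_{V,t}\leq
\norm{A}_\infty(2\norm{\omega F}+3\delta\norm{z}_{V,t})$. For small $\delta$
this gives $\norm{z}\lesssim\norm{\omega F}$, and $z=w$ on $Q$.
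\end{proof}

\subsection{The Principal Part}

If $F\in L^2+L^\infty$, then \eqref{eq:offdiagonal} shows that
$\Theta_t(\one_{B(0,r)}F)$ converges in $L^2_{loc}$ as $r\to\infty$. The limit
extends $\Theta_t$ linearly to such $F$, and \eqref{eq:offdiagonal} remains
true. We can therefore define $\gamma_t\in L^2_{loc}(\R^n;\C^n)$ by
\[
\gamma_t(x)\cdot\xi:=(\Theta_t\xi)(x),\qquad\xi\in\C^n,
\]
where $a\cdot b=\sum_ia_ib_i$. Since $\Theta_t$ is continuous in $t$ as an
operator on $L^2$, we may take $\gamma_t(x)$ jointly measurable. By
\eqref{eq:offdiagonal}, $\int_Q\abs{\gamma_t}^2\lesssim\abs{Q}$ for
$Q\in\cD_t$, and so
\begin{equation}\label{eq:gamma}
\norm{\gamma_t\cdot E_tF}\lesssim\norm{E_tF}.
\end{equation}

\begin{lem}\label{lem:Principal}
For $F\in L^2(\R^n;\C^n)$ and $t>0$,
\[
\norm{\Theta_tF-\gamma_t\cdot E_tF}^2\lesssim
\int_{\R^n}e^{-2\delta\abs{h}}\norm{F(\cdot+th)-F}^2\,dh.
\]
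\end{lem}

\begin{proof}
On $Q\in\cD_t$, the function on the left equals $\Theta_t(F-\fint_QF)$. For
$x\in Q$ we have $\abs{x-y}\leq\dist(y,Q)+2\sqrt n\,t$. So
\eqref{eq:offdiagonal} and Jensen's inequality give
\[
\int_Q\abs{\Theta_tF-\gamma_t\cdot E_tF}^2\lesssim
t^{-n}\int_Q\int_{\R^n}e^{-2\delta\abs{x-y}/t}\abs{F(y)-F(x)}^2\,dy\,dx.
\]
Sum over $Q$ and substitute $y=x+th$.
\end{proof}

So far only \eqref{eq:Garding} has been used. The class $\mathcal{W}_\alpha$
enters in the following estimate, whose proof occupies the next section.

\begin{thm}\label{thm:Square}
Under the hypotheses of Theorem \ref{thm:Kato},
\[
\int_0^\infty\norm{T_tu}^2\dt\lesssim K\norm{\nabla_Vu}^2,\qquad u\in H^{1,V}.
\]
\end{thm}

\section{Square Function Estimates}\label{sec:Square}

\subsection{$T(1)$-Reduction}

For $u\in H^{1,V}$, set
\[
Z_tu:=T_tu-\gamma_t\cdot E_t\nabla u.
\]

\begin{lem}\label{lem:TwoBounds}
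For $u\in H^{1,V}$, $t>0$ and $\beta\in[1,2]$,
\begin{align}
\norm{Z_tu}^2&\lesssim t^{-1}\norm{u}\norm{\nabla_Vu},\label{eq:high}\\
\norm{Z_tu}&\lesssim t^{\beta-1}\big(\norm{\abs{V}^{\frac\beta2}u}
+\norm{(-\Delta)^{\frac\beta2}u}\big).\label{eq:low}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:energy} and $T_t=t^{-1}(I-R_t)$, we have both
$\norm{T_tu}\lesssim t^{-1}\norm{u}$ and
$\norm{T_tu}\lesssim\norm{\nabla_Vu}$. Multiplying these bounds, and treating
$\gamma_t\cdot E_t\nabla u$ by \eqref{eq:gamma} and Lemma \ref{lem:Average}, we
obtain \eqref{eq:high}.

Plancherel's theorem and the inequality
$\abs{e^{is}-1}\leq2\abs{s}^{\beta-1}$ for $s\in\R$ give
\[
\norm{\nabla u(\cdot+th)-\nabla u}\leq
2\abs{th}^{\beta-1}\norm{(-\Delta)^{\frac\beta2}u}.
\]
Thus \eqref{eq:low} follows from Lemma \ref{lem:Potential} and from Lemma
\ref{lem:Principal} with $F=\nabla u$.
\end{proof}

\begin{prop}\label{prop:Reduction}
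If $V\in\mathcal{W}_\alpha$ with $\alpha\in(1,2]$, then
\[
\int_0^\infty\norm{Z_tu}^2\dt\lesssim K\norm{\nabla_Vu}^2,\qquad u\in H^{1,V}.
\]
\end{prop}

\begin{proof}
Let $N:=e^K$, so that $N\geq2$ and $N^{\alpha-1}=2+[V]_\alpha$. Use the spectral
theorem to define
\[
u_j:=\one_{[N^j,N^{j+1})}(\sqrt H)\,u\in D(H),\qquad
a_j:=\norm{\sqrt Hu_j}=\norm{\nabla_Vu_j},\qquad j\in\Z.
\]
Since $H$ is injective, $u=\sum_ju_j$ in $H^{1,V}$, and
$\sum_ja_j^2=\norm{\nabla_Vu}^2$. By \eqref{eq:high}, $Z_tu=\sum_jZ_tu_j$ in
$L^2$. We claim that
\[
\norm{Z_tu_j}\lesssim2^{-\abs{j-k}/2}a_j\qquad
\text{whenever }N^{-k}\leq t<N^{1-k}.
\]
If $j\geq k$, then \eqref{eq:high} gives
$\norm{Z_tu_j}^2\lesssim N^{k-j}a_j^2\leq2^{k-j}a_j^2$. If $j=k-1$ or $j=k-2$,
use \eqref{eq:low} with $\beta=1$. If $j\leq k-3$, then \eqref{eq:low} with
$\beta=\alpha$ gives
\[
\norm{Z_tu_j}\lesssim[V]_\alpha t^{\alpha-1}\norm{H^{\frac\alpha2}u_j}
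\leq[V]_\alpha N^{(\alpha-1)(j-k+2)}a_j\leq2^{j-k+3}a_j.
\]
This proves the claim. Each interval $[N^{-k},N^{1-k})$ has $\frac{dt}t$-measure
$K$, so Young's inequality on $\Z$ yields
\[
\int_0^\infty\norm{Z_tu}^2\dt\lesssim
K\sum_k\Big(\sum_j2^{-\abs{j-k}/2}a_j\Big)^2\lesssim K\sum_ja_j^2.\qedhere
\]
\end{proof}

\subsection{Carleson Measure Estimate}

Since $T_tu=Z_tu+\gamma_t\cdot E_t\nabla u$, Proposition \ref{prop:Reduction}
and Lemma \ref{lem:Carleson} reduce Theorem \ref{thm:Square} to the following
statement.

\begin{prop}\label{prop:Carleson}
For every $Q\in\cD$,
\[
\iint_{\widehat Q}\abs{\gamma_t(x)}^2\,\frac{dx\,dt}{t}\lesssim K\abs{Q}.
\]
\end{prop}

We first construct the test functions.

\begin{lem}\label{lem:Test}
There is $C_0\geq1$ such that, for each $Q\in\cD$ and each unit vector
$\xi\in\C^n$, some $f\in L^2(\R^n;\C^n)$ satisfies
\[
\norm{f}\leq C_0\abs{Q}^{\frac12},\qquad
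\Big|\fint_Qf-\xi\Big|\leq\frac14,\qquad
\int_0^{l(Q)}\norm{\gamma_t\cdot E_tf}^2\dt\lesssim K\abs{Q}.
\]
\end{lem}

\begin{proof}
Write $l=l(Q)$ and $s=\varepsilon l$, and put
\[
G:=\xi\one_Q,\qquad v:=s\,\Theta_sG\in H^{1,V},\qquad f:=G-\nabla v.
\]
By \eqref{eq:energy}, $\norm{v}\lesssim s\abs{Q}^{\frac12}$ and
$\norm{\nabla_Vv}\lesssim\abs{Q}^{\frac12}$, uniformly in $\varepsilon$. This
proves the first property. Lemma \ref{lem:Average} gives
$\abs{\fint_Q\nabla v}^2\leq\abs{Q}^{-1}\norm{E_l\nabla v}^2
\lesssim\varepsilon$, and we fix $\varepsilon$ so small that the second property
holds. For the third, write
\[
\gamma_t\cdot E_tf=(\gamma_t\cdot E_tG-\Theta_tG)+(\Theta_tG-T_tv)+Z_tv.
\]
As $\norm{G(\cdot+th)-G}^2\lesssim\abs{h}(t/l)\abs{Q}$, Lemma
\ref{lem:Principal} shows that the first term has squared norm
$\lesssim(t/l)\abs{Q}$. Next, the equation defining $v$ reads
\[
\ip{AG}{\nabla\varphi}-\fl[v,\varphi]=s^{-2}\ip{v}{\varphi},
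\qquad\varphi\in H^{1,V}.
\]
So the second term equals $ts^{-2}R_tv$, which has squared norm
$\lesssim(t/s)^2\abs{Q}$. Integrating these bounds and applying Proposition
\ref{prop:Reduction} to $v$, we find
\[
\int_0^l\norm{\gamma_t\cdot E_tf}^2\dt\lesssim
(1+\varepsilon^{-2}+K)\abs{Q}\lesssim K\abs{Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Carleson}]
Let $\sigma:=1/(4C_0)$. Cover $\C^n$ by finitely many cones
\[
\Gamma_\xi:=\big\{z\in\C^n:\big|z-\abs{z}\overline\xi\big|
\leq\sigma\abs{z}\big\},\qquad\abs{\xi}=1,
\]
whose number depends only on $n$ and $\sigma$. Fix one of them, fix $\tau>0$,
and set
\[
d\mu:=\one_{\{t>\tau\}}\,\one_{\Gamma_\xi}(\gamma_t(x))\,
\abs{\gamma_t(x)}^2\,\frac{dx\,dt}{t}.
\]
It suffices to prove $\mu(\widehat Q)\lesssim K\abs{Q}$ uniformly in $\tau$.

Given $Q\in\cD$, take $f$ from Lemma \ref{lem:Test} and consider the real
function
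\[
g:=\Re(\overline\xi\cdot f)-\sigma\abs{f}.
\]
It satisfies $g\leq\abs{f}$ and $\fint_Qg\geq\frac34-\sigma C_0=\frac12$. Let
$\{Q_k\}$ be the maximal dyadic subcubes of $Q$ on which the average of $g$ is
less than $\frac14$. They are disjoint proper subcubes. With
$S:=Q\setminus\bigcup_kQ_k$,
\[
\tfrac12\abs{Q}\leq\int_Qg\leq\tfrac14\abs{Q}+\int_S\abs{f}
\leq\tfrac14\abs{Q}+C_0\abs{Q}^{\frac12}\abs{S}^{\frac12}.
\]
Therefore $\abs{S}\geq\sigma^2\abs{Q}$, that is,
$\sum_k\abs{Q_k}\leq(1-\sigma^2)\abs{Q}$.

For $z\in\Gamma_\xi$ we have $\Re(z\cdot f)\geq\abs{z}g$ pointwise, and hence
$\abs{z\cdot E_tf}\geq\abs{z}E_tg$. By the choice of the cubes $Q_k$,
$E_tg(x)\geq\frac14$ for
$(x,t)\in\widehat Q\setminus\bigcup_k\widehat{Q_k}$. Taking $z=\gamma_t(x)$, we
conclude that
\[
\mu\Big(\widehat Q\setminus\bigcup_k\widehat{Q_k}\Big)
\leq16\int_0^{l(Q)}\norm{\gamma_t\cdot E_tf}^2\dt\leq C_1K\abs{Q}.
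\]
The bound $\mu(\widehat Q)\leq\sigma^{-2}C_1K\abs{Q}$ now follows by induction
on the side length. It is trivial when $l(Q)\leq\tau$, and if it holds for all
dyadic cubes smaller than $Q$, then
\[
\mu(\widehat Q)\leq C_1K\abs{Q}+\sigma^{-2}C_1K(1-\sigma^2)\abs{Q}
=\sigma^{-2}C_1K\abs{Q}.
\]
This proves the proposition, and with it Theorem \ref{thm:Square}.
\end{proof}

\section{Applications}\label{sec:Applications}

\subsection{The Scalar Estimate}

\begin{proof}[Proof of Theorem \ref{thm:Kato}]
Lemma \ref{lem:Root} and Theorem \ref{thm:Square} give
\[
\norm{\sqrt{\cL}\,u}\lesssim\sqrt K\,\norm{\nabla_Vu}
\]
for $u\in D(\cL)$. Since $D(\cL)$ is dense in $H^{1,V}$ and $\sqrt{\cL}$ is
closed, it follows that $H^{1,V}\subset D(\sqrt{\cL})$ and that the estimate
holds on $H^{1,V}$. The same is true of $\cL^*$, because $(A^*,\overline V)$
satisfies the hypotheses with the same constants. So for $u\in D(\cL)$,
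\[
\kappa\norm{\nabla_Vu}^2\leq\abs{\ip{\cL u}{u}}
=\abs{\ip{\sqrt{\cL}\,u}{\sqrt{\cL^*}\,u}}
\lesssim\sqrt K\,\norm{\sqrt{\cL}\,u}\norm{\nabla_Vu}.
\]
Thus $\norm{\nabla_Vu}\lesssim\sqrt K\norm{\sqrt{\cL}\,u}$ on a core for
$\sqrt{\cL}$. As $H^{1,V}$ is complete, $D(\sqrt{\cL})\subset H^{1,V}$ and this
estimate holds on all of $D(\sqrt{\cL})$.
\end{proof}

\subsection{Systems}

The argument also covers the setting of \cite[Sec.~5.3]{Bailey}. There $u$ takes
values in $\C^m$, $A(x)$ acts on $\C^{nm}$, and $V(x)$ is a normal $m\times m$
matrix with $\abs{V}:=(V^*V)^{1/2}$. Normality gives $\abs{V^*}=\abs{V}$ and
\[
\abs{\ip{Va}{b}_{\C^m}}\leq\big|\abs{V}^{\frac\beta2}a\big|\,
\big|\abs{V}^{1-\frac\beta2}b\big|,\qquad a,b\in\C^m,\quad\beta\in[1,2].
\]
Lemma \ref{lem:Potential} follows on applying the scalar inequality in its proof
to the eigenvalues of $\abs{V}$. The principal part $\gamma_t(x)$ becomes an
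$m\times nm$ matrix, and the proof of Proposition \ref{prop:Carleson} is applied
to each of its rows, with cones in $\C^{nm}$. Nothing else changes. Theorem
\ref{thm:Kato} therefore holds for these systems, with $C$ depending also on
$m$.

\section{Literature Comparison}\label{sec:Literature}

The class $\mathcal{W}_\alpha$ and Theorem \ref{thm:Kato}, with a larger
constant, are due to Bailey \cite{Bailey}. So is the idea of estimating the
potential component separately and forming a principal part from the gradient
component only. Our test function is the gradient component of his, which is
adapted from \cite{AKM}, with the smooth cutoff replaced by $\one_Q$.

Bailey's proof uses the Hodge decomposition and bisectorial functional calculus
for a perturbed Dirac-type operator, and it imports the high frequency estimate,
the comparison of resolvents with dyadic averages and the stopping time lemma
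from \cite{AKM}. To these it adds a diagonalisation theorem
\cite[Thm.~4.1]{Bailey} and separate square function estimates for the
components. Here the operator theory is reduced to Lemma \ref{lem:Root}. The
high frequency estimate, the comparison, the diagonalisation and the estimate of
the potential component are all replaced by Lemma \ref{lem:TwoBounds} and the
single summation in Proposition \ref{prop:Reduction}. That reduction is the
contribution of this article, and the freedom to choose the ratio $N$ in it
produces the logarithmic constant. Bailey's abstract framework applies to more
general first-order operators, and we do not reprove it in that generality.

The overall second-order scheme is that of \cite{AHLMT}; see also the
expositions \cite{Auscher,ISEM}. From it come the duality argument of Lemma
\ref{lem:Root}, the inequality of Lemma \ref{lem:Average}, the Gaffney-type
bound of Lemma \ref{lem:OffDiagonal}, the use of a principal part in the manner
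of Coifman and Meyer, and the local $T(b)$ argument with cones, for which see
also \cite{HLM}. We have shortened two of these steps. Lemma
\ref{lem:Principal} is stated in terms of translations, so that it handles both
fractional smoothness and the cutoff $\one_Q$ without a Poincar\'e inequality or
interpolation. The two usual stopping conditions are merged into one condition
on $g$.

The principle that regularity of a self-adjoint model operator slightly beyond
the power $\frac12$ implies the Kato estimate goes back to McIntosh. It was
established for rough coefficients on domains by Egert, Haller-Dintelmann and
Tolksdorf \cite{EHT}, using first-order methods. The closest works in technique
are the second-order proofs of Bechtel, Hutcheson, Schmatzler, Tasci and Wittig
\cite{BHSTW} for mixed boundary conditions and of Bechtel and Ros\'en \cite{BR}
for Robin conditions. Both build smoothing operators from a self-adjoint model
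operator, and neither treats the class $\mathcal{W}_\alpha$.

Other proofs are available for particular potentials. Gesztesy, Hofmann and
Nichols \cite{GHN} treat classes of the form $L^p+L^\infty$ by perturbation from
the potential free theorem. Morris and Turner \cite{MT} use first-order methods
for $RH_q$ with $q\geq\max\{\frac n2,2\}$ and $n\geq3$, and for $L^{n/2}$ with
$n\geq5$. They allow more general perturbations and solve boundary value
problems.

Finally, the preprint \cite{BO} states the Kato estimate for all sectorial
potentials, by way of a constant that stays bounded as $\alpha\to1$. Our
constant, like that of \cite{Bailey}, is unbounded in this limit. We neither use
nor recover that statement.

\end{document}
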